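# Small maximal extensions of almost disjoint families without the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent with $2^{\aleph_0}=\aleph_2$ that every almost disjoint family of size $\aleph_1$ extends to a maximal one of size $\aleph_1$. This solves a problem of Fuchino, Geschke, Guzmán and Soukup. We also characterize this extension property in ZFC by a covering property of the Cantor space. It follows that the hierarchy of $\omega_1$-Borel sets can have length 2 while CH fails.

## 1. Introduction

An *almost disjoint* (AD) family is a family of infinite subsets of a countable set, usually $\omega$, with pairwise finite intersections. A *MAD family* is an infinite maximal AD family, and $\mathfrak a$ is the least size of one. Fuchino, Geschke, Guzmán and Soukup [5] define $\mathfrak a^+(\kappa)$ as the supremum, over AD families $\mathcal F$ of size at most $\kappa$, of the number of sets that must be added to make $\mathcal F$ MAD. Thus
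$$\aleph_1\le\mathfrak a\le\mathfrak a^+(\aleph_1)\le\mathfrak c .$$
The equality $\mathfrak a^+(\aleph_1)=\aleph_1$ says that every infinite AD family of size at most $\aleph_1$ is contained in a MAD family of size $\aleph_1$.

### Previous results

Kunen proved $\mathfrak a^+(\bar{\mathfrak o})=\mathfrak c$, where $\bar{\mathfrak o}$ is the least size of a maximal AD family of antichains of $2^{<\omega}$ [5, Theorem 4.1]. In the Cohen model, $\mathfrak a=\aleph_1<\mathfrak a^+(\aleph_1)=\mathfrak c$ [5, Corollary 4.3]. In the other direction, [5, Theorem 4.4] shows that $\mathfrak a^+(\aleph_1)<\mathfrak c$ is consistent, using a model of
$$\mathfrak a=\mathfrak a^+(\aleph_1)=\aleph_2<\mathfrak c=\aleph_3 .$$
That method cannot give the value $\aleph_1$, and [5, Problem 4.5] asks whether $\mathfrak a^+(\aleph_1)=\aleph_1<\mathfrak c$ is consistent.

Guzmán, Hrušák and Téllez [6] studied this problem further. They proved that, if $\mathfrak a=\aleph_1$ and an ideal has $\aleph_1$ members such that each of its infinite members meets one of them infinitely, then the ideal has a maximal AD subfamily of size $\aleph_1$. Recently Pelayo-Gómez [9] solved Roitman's problem by showing that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$. This produces a small MAD family, but not one extending a prescribed family of size $\aleph_1$. To my knowledge, $\mathfrak a^+(\aleph_1)=\aleph_1$ was known to hold only under CH.

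### New results

**Theorem A.** *Assume CH. There is a cardinal-preserving, $\omega^\omega$-bounding forcing which forces*
$$\mathfrak a^+(\aleph_1)=\aleph_1<\mathfrak c=\aleph_2 .$$

This answers [5, Problem 4.5]. Both cardinals have the least values possible in a model of $\mathfrak a^+(\aleph_1)<\mathfrak c$.

For $\mathcal F\subseteq\mathcal P(\omega)$, let $\mathcal F^\perp$ be the ideal of all subsets of $\omega$, finite or infinite, that have finite intersection with every member of $\mathcal F$. Consider two principles.

**(K)** For every family $\mathcal C$ of at most $\aleph_1$ closed subsets of $2^\omega$, the space $2^\omega$ can be covered by at most $\aleph_1$ compact sets $K$ such that $K\setminus C$ is compact for every $C\in\mathcal C$.

**(O)** For every $\mathcal F\subseteq\mathcal P(\omega)$ of size at most $\aleph_1$, the ideal $\mathcal F^\perp$ has a $\subseteq$-cofinal subset of size at most $\aleph_1$.

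**Theorem B (ZFC).** *The following are equivalent:*

1. $\mathfrak a^+(\aleph_1)=\aleph_1$;
2. $\mathfrak a=\aleph_1$ *and* (K);
3. $\mathfrak a=\aleph_1$ *and* (O).

The *$\omega_1$-Borel sets* form the least family containing the open subsets of $2^\omega$ and closed under unions and intersections of $\aleph_1$ sets.

**Corollary C.** *If $\mathfrak a^+(\aleph_1)=\aleph_1$, then every $\omega_1$-Borel set and every projective subset of $2^\omega$ is a union of at most $\aleph_1$ compact sets. In particular, it is consistent with $\neg$CH that the $\omega_1$-Borel hierarchy has length 2.*

Such decompositions were studied by Brendle, Larson and Todorčević [1]. Ciesielski and Pawlikowski [2] showed that in the Sacks model some intersection of $\aleph_1$ open sets is not a union of $\aleph_1$ closed sets. Miller [8] showed that the hierarchy has length $\omega_2$ under MA $+\ \neg$CH, and length at least $\omega_1$ in the Cohen model.

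### Method

The forcing adds compact sets $Q_\eta\subseteq\omega^\omega$ for $\eta<\omega_2$, each a product of finite sets. For suitable $\eta$, every closed set depending only on coordinates below $\eta$ has clopen trace on $Q_\eta$.

The difficulty is to cover *all* reals, including those depending on later coordinates, by ground-model continuous images of $\aleph_1$ of these sets. For this we measure the size of a family of finite sets by its chromatic number as a hypergraph. The large subsets of a large set then themselves form a large family. So we can insert into a condition an earlier coordinate whose value is a large set of possibilities for all the later coordinates (Lemma 7.1).

The framework is creature forcing with halving, due to Rosłanowski and Shelah [10]; see [4] for a version with many coordinates. Lemma 5.1 adapts the partition arguments for products of finite sets in [3, 11]. Lemma 2.2 is a form of the result of [6] quoted above, and Lemma 6.3 adapts an argument of Hrušák [7]. All these lemmas are proved below.

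**Conventions.** "Almost all" means all but finitely many. We identify $\mathcal P(\omega)$ with $2^\omega$. Stronger conditions are smaller. Ground-model closed sets and continuous functions are reinterpreted in extensions by their codes, and we use the absoluteness of $\mathbf\Pi^1_1$ statements about them.

## 2. The ZFC characterization

**Proposition 2.1.** *Assume* (K). *Then every $\omega_1$-Borel set and every projective subset of $2^\omega$ is a union of at most $\aleph_1$ compact sets.*

*Proof.* The class of such unions contains the open sets. It is closed under unions of $\aleph_1$ sets and under continuous images. So it suffices to show that it is closed under complements.

Let $S=\bigcup\mathcal C$, where $\mathcal C$ consists of at most $\aleph_1$ compact sets, and take a cover given by (K). For each $K$ in the cover, $K\setminus S=K\cap\bigcap_{C\in\mathcal C}(K\setminus C)$ is compact. The union of these sets is $2^\omega\setminus S$. ∎

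**Lemma 2.2.** *Assume $\mathfrak a=\aleph_1$, and let $\mathcal X=\{X_\alpha:\alpha<\omega_1\}\subseteq\mathcal P(\omega)$. There is a possibly finite AD family $\mathcal B$ such that $|\mathcal B|\le\aleph_1$, each member of $\mathcal B$ is contained in a member of $\mathcal X$, and $\mathcal B^\perp=\mathcal X^\perp$.*

*Proof.* Let $J_\alpha$ consist of the infinite subsets of $X_\alpha$ that are almost disjoint from all $X_\beta$ with $\beta<\alpha$. We first find a maximal AD subfamily $\mathcal B_\alpha$ of $J_\alpha$ of size at most $\aleph_1$.

List the sets $X_\alpha\cap X_\beta$, $\beta<\alpha$, in type at most $\omega$. Subtract from each its predecessors in the list, and discard the finite pieces. This gives pairwise disjoint infinite sets $Y_i\subseteq X_\alpha$ such that $J_\alpha$ consists of the infinite subsets of $X_\alpha$ almost disjoint from every $Y_i$.

If there are finitely many $Y_i$, let $\mathcal B_\alpha=\{X_\alpha\setminus\bigcup_iY_i\}$ when this difference is infinite, and $\mathcal B_\alpha=\emptyset$ otherwise. If there are infinitely many, add at most one point to each so that they partition $X_\alpha$. Take a MAD family of size $\aleph_1$. After finite changes to countably many members, it contains an infinite partition of $\omega$. Transfer the family by a bijection $\omega\to X_\alpha$ taking that partition to $\{Y_i:i<\omega\}$, and remove the $Y_i$. The result is $\mathcal B_\alpha$.

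The family $\mathcal B=\bigcup_\alpha\mathcal B_\alpha$ is AD, and $\mathcal X^\perp\subseteq\mathcal B^\perp$. If $Y\notin\mathcal X^\perp$, take the least $\alpha$ with $Y\cap X_\alpha$ infinite. Then $Y\cap X_\alpha\in J_\alpha$, so $Y\notin\mathcal B_\alpha^\perp$. ∎

*Proof of Theorem B.*

**(2) ⇒ (3).** For $A\in\mathcal F$ and $n<\omega$, let $C_{A,n}=\{X:X\cap A\subseteq n\}$, a closed set. By Proposition 2.1,
$$\mathcal F^\perp=\bigcap_{A\in\mathcal F}\bigcup_nC_{A,n}$$
is a union of at most $\aleph_1$ compact sets. Intersect them with the members of a cover given by (K) for the sets $C_{A,n}$. This writes $\mathcal F^\perp$ as a union of at most $\aleph_1$ compact sets $L$ such that every $C_{A,n}\cap L$ is open in $L$.

By compactness, for each such $L$ and each $A\in\mathcal F$ there is $n$ with $L\subseteq C_{A,n}$. Hence $\bigcup L\in\mathcal F^\perp$. The sets $\bigcup L$ are cofinal in $\mathcal F^\perp$.

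**(3) ⇒ (1).** Let $\mathcal F$ be an infinite AD family of size at most $\aleph_1$. Apply Lemma 2.2 to a cofinal $\mathcal X\subseteq\mathcal F^\perp$ of size at most $\aleph_1$. Then $\mathcal F\cup\mathcal B$ is AD. It is maximal because no infinite member of $\mathcal F^\perp$ lies in $\mathcal X^\perp=\mathcal B^\perp$.

**(1) ⇒ (2).** We have $\mathfrak b\le\mathfrak a=\aleph_1$. Fix a $\le^*$-unbounded family $\mathcal U\subseteq\omega^\omega$ of $\aleph_1$ increasing functions. Let $\mathcal C\neq\emptyset$ be as in (K). For $C\in\mathcal C$, let $S_C$ be the antichain of minimal $s\in2^{<\omega}$ with no extension in $C$. For $f\in\mathcal U$ put
$$X_{C,f}=\{t\in2^{<\omega}:\exists s\in S_C\ (s\subseteq t\text{ and }|t|\le f(|s|))\}.$$
Let $\mathcal X$ be the family of these subsets of $2^{<\omega}$. Each branch $b_x=\{x{\restriction}n:n<\omega\}$ contains at most one member of each $S_C$, so $b_x\in\mathcal X^\perp$.

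Take $\mathcal B$ from Lemma 2.2. By (1), there is $\mathcal Y\subseteq\mathcal B^\perp=\mathcal X^\perp$ of size at most $\aleph_1$ such that $\mathcal B\cup\mathcal Y$ is a maximal AD family. (This is trivial if $\mathcal B$ is finite.) For $Y\in\mathcal Y$ let
$$K_Y=\{x\in2^\omega:\text{every }x{\restriction}n\text{ has an extension in }Y\}.$$
These compact sets cover $2^\omega$, since each $b_x$ meets some $Y\in\mathcal Y$ infinitely.

Fix $Y$ and $C$, and suppose that infinitely many members of $S_C$ have extensions in $Y$. Choose $s_n\in S_C$ and $t_n\in Y$ with $|s_n|\ge n$ and $s_n\subseteq t_n$. Some $f\in\mathcal U$ satisfies $f(n)\ge|t_n|$ for infinitely many $n$. Then $Y\cap X_{C,f}$ is infinite, a contradiction. So only finitely many members of $S_C$ have extensions in $Y$. Hence $K_Y\setminus C$ is the intersection of $K_Y$ with a clopen set, and is compact. ∎

**Remark.** Each of (K) and (O) implies $\mathfrak d=\aleph_1$. For (K), apply Proposition 2.1 to $[\omega]^\omega\cong\omega^\omega$. For (O), consider the columns of $\omega\times\omega$. By the theorem of [9], the clause $\mathfrak a=\aleph_1$ can therefore be omitted from (2) and (3). We do not use this below.

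It remains to force (K), $\mathfrak a=\aleph_1$ and $\mathfrak c=\aleph_2$.

## 3. Finite combinatorics

Let $N$ be the set of finite subsets of $\omega$ with at least two elements. For finite $H\subseteq N$, let $\chi(H)$ be the least $m\ge1$ for which some $c:\omega\to m$ is nonconstant on every member of $H$. Thus $\chi(H)\le2$ if $|H|\le1$, and $\chi([m]^2)=m$ for $m\ge 2$. Taking products of colorings gives
$$\chi\Big(\bigcup_{i<r}H_i\Big)\le\prod_{i<r}\chi(H_i).\tag{3.1}$$
If $c:\omega\to2$ and $H^i=\{a\in H:c\text{ has constant value }i\text{ on }a\}$, then
$$\chi(H)\le\chi(H^0)+\chi(H^1).\tag{3.2}$$
To see this, use on $c^{-1}(i)$ a coloring witnessing $\chi(H^i)$, with disjoint sets of colors for $i=0,1$.

Put $t_0=2$ and $t_{k+1}=t_k^{t_k}$. Note that $t_{k+1}\ge2t_k$.

Let $u$ be a set of ordinals and let $E\subseteq N^u$ be finite. For an ordinal $\xi$, the notation $e{\restriction}\xi$ means $e{\restriction}(u\cap\xi)$. Restrictions of sets or sequences of functions are taken termwise. For $e\in E$ and $\xi\in u$, define the *successor set*
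$$E(e,\xi)=\{e'(\xi):e'\in E,\ e'{\restriction}\xi=e{\restriction}\xi\}.$$
For finite $v\subseteq u$, call $E$ **$(v,k)$-large** if $E\ne\emptyset$ and
$$\chi(E(e,\xi))>t_k\quad\text{for all }e\in E\text{ and }\xi\in v.$$
Largeness persists when $v$ or $k$ is decreased. If $v\neq\emptyset$, a $(v,k)$-large set has at least two elements, and a given $E$ is $(v,k)$-large for only finitely many $k$.

A **padding** of $E$ to $u'\supseteq u$ is a set $\{e\cup z:e\in E\}$ for a single $z\in N^{u'\setminus u}$. Padding preserves cardinality and all successor sets at coordinates in $u$.

For $\eta\in u$ put
$$\pi_\eta(E)=\{(e{\restriction}\eta,\,j):e\in E,\ j\in e(\eta)\}.$$

**Lemma 3.1.**

(a) *A $(v,k)$-large set has a $(v,k)$-large subset on which $e\mapsto e{\restriction}v$ is injective.*

(b) *If $E$ is $(v,k+1)$-large, every $c:E\to t_k$ is constant on a $(v,k)$-large subset.*

(c) *If $E$ is $(v,k+2)$-large, $\eta\in v$, and $c:\pi_\eta(E)\to2$, then $c$ is constant on $\pi_\eta(E')$ for some $(v,k)$-large $E'\subseteq E$.*

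*Proof.* Choose a finite $w$ with $v\subseteq w\subseteq u$ that contains the first coordinate of disagreement of any two distinct members of $E$. Two members of $E$ then agree below $\xi$ exactly when they agree on $w\cap\xi$. So we can regard $E$ as the set of leaves of a finite tree which branches at the coordinates $\xi\in w$, with successor sets $E(e,\xi)$.

(a) At each node keep all successors if its coordinate is in $v$, and just one successor otherwise. Any two surviving leaves first differ at a coordinate in $v$.

(b) Label the leaves by $c$ and work towards the root. At a node with coordinate in $v$, the successor set has chromatic number greater than $t_k^{t_k}$. By (3.1), for some label the successors with that label have chromatic number greater than $t_k$. Keep those successors and give the node that label. At any other node, keep one successor and copy its label. The leaves still connected to the root form the required set.

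(c) For $x\in E{\restriction}\eta$, apply (3.2) to the family $\{e(\eta):e\in E,\ e{\restriction}\eta=x\}$ and the coloring $c(x,\cdot)$, extended arbitrarily to $\omega$. We obtain $i_x<2$ and a subfamily $H_x$ such that $\chi(H_x)>t_{k+1}$ and $c(x,j)=i_x$ for all $j\in\bigcup H_x$.

Let $E^*=\{e\in E:e(\eta)\in H_{e\restriction\eta}\}$. Its successor sets at coordinates other than $\eta$ are the same as in $E$, so it is $(v,k+1)$-large. Apply (b) to the coloring $e\mapsto i_{e\restriction\eta}$ of $E^*$. ∎

## 4. The forcing

Let $\exp^k$ be the $k$-th iterate of $x\mapsto2^x$. Define an increasing sequence by
$$B_0=2,\qquad B_{n+1}=\exp^n\big((t_{B_n^n}+1)^2\big).$$
Here and below, $B_n^k$ is the $k$-th power of $B_n$.

A sequence $(y_n)$ of positive integers is **moderate** if, for every $k$, we have $\exp^k(y_n)\le B_{n+1}$ for almost all $n$. Constant sequences and $(B_n^n)$ are moderate. Moderate sequences are closed under $y\mapsto2^y$. They are also closed under products, since $xy\le\exp^2(\max(x,y))$.

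If $(y_n)$ is moderate, then $\prod_{i\le n}y_i\le C B_n^ny_n$ for some constant $C$, so these partial products are moderate too. Consequently, if $P_n=\prod_{i<n}y_i$ and $k$ is fixed, then
$$2^{kP_n}\le B_n\quad\text{and}\quad 2(n+1)P_n^2\le B_n\qquad\text{for almost all }n.\tag{4.1}$$

**Definition 4.1.** Let $I$ be a nonempty set of ordinals. A condition $p\in\mathbb P_I$ consists of a nonempty countable *support* $u\subseteq I$ and a sequence of *levels* $(E_n,v_n,d_n)$, $n<\omega$, such that:

- $E_n\subseteq N^u$ and $v_n\subseteq u$ are finite and nonempty, and $d_n\in\omega$;
- for every $k$, almost all levels are $k$-good.

Level $n$ is **$k$-good** if
$$E_n\text{ is }(v_n,\,d_n+B_n^k)\text{-large}\quad\text{and}\quad\exp^k(|E_n|)\le B_{n+1}.$$
We write $u^p,E^p_n,v^p_n,d^p_n$ for the components of $p$. Put $q\le p$ if:

- $u^q\supseteq u^p$, and $E_n^q{\restriction}u^p\subseteq E_n^p$ for **all** $n$;
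- $v_n^q\supseteq v_n^p$ and $d_n^q\ge d_n^p$ for **almost all** $n$.

This is a preorder. A $(k+1)$-good level is $k$-good, and the size requirement on a condition says exactly that $(|E_n|)$ is moderate.

Conditions exist. Take $u=v_n=\{\xi\}$ and $d_n=0$, and let $E_n$ be a copy of $[t_{B_n^n}+1]^2$. Then level $n$ is $n$-good. Padding all the $E_n$ extends a condition to any larger countable support.

Put
$$[p]=\prod_nE_n^p,\qquad \operatorname{pos}_m(p)=\prod_{n<m}E_n^p .$$
The space $[p]$ is compact in the product topology. For $s\in\operatorname{pos}_m(p)$, let $p\wedge s$ be the condition obtained by replacing $E^p_n$ by $\{s(n)\}$ for $n<m$. If $q\le p$ and $s\in\operatorname{pos}_m(q)$, then $q\wedge s\le p\wedge(s{\restriction}u^p)$. Hence $\{p\wedge s:s\in\operatorname{pos}_m(p)\}$ is predense below $p$.

For each $n$ and $\xi\in I$, the conditions with $\xi\in u^p$ and $|E_n^p|=1$ are dense. So a generic filter $G$ determines functions $g_n:I\to N$ such that
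$$g^p:=(g_n{\restriction}u^p)_{n<\omega}\in[p]\qquad\text{for every }p\in G.$$
We use the same symbols for the names of these objects.

## 5. Continuous reading of names

In this section $I$ is arbitrary.

**Lemma 5.1.** *Let $p\in\mathbb P_I$. Suppose that either*

(I) *$\pi(E)=E$ for all $E$; or*

(II) *$\pi=\pi_\eta$, where $\eta\in v_n^p$ for almost all $n$ and $(|\pi_\eta(E^p_n)|)_n$ is moderate.*

*Let $F_i$, $i<\omega$, be closed subsets of $\prod_n\pi(E_n^p)$. There is $q\le p$ with the same support such that every $F_i$ has clopen trace on $\prod_n\pi(E_n^q)$.*

*Proof.* Omit the superscript $p$. Put $Z_n=\pi(E_n)$ and $P_n=\prod_{i<n}|Z_i|$. By (4.1), we can choose $m_0$ such that for all $n\ge m_0$, level $n$ is $1$-good, $2(n+1)P_n^2\le B_n$, and in case (II), $\eta\in v_n$.

For $n\ge m_0$, Lemma 3.1 provides the following *thinning* operation. Given a $(v_n,k+2)$-large $A\subseteq E_n$ and $c:Z_n\to2$, there is a $(v_n,k)$-large $A'\subseteq A$ with $c$ constant on $\pi(A')$.

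**Claim.** Let $m\ge m_0$ and let $F\subseteq\prod_{n\ge m}Z_n$ be closed. Suppose $A_n\subseteq E_n$ is $(v_n,k_n+2P_n)$-large for each $n\ge m$. Then there are $(v_n,k_n)$-large sets $A_n'\subseteq A_n$ such that $\prod_{n\ge m}\pi(A'_n)$ is contained in $F$ or disjoint from $F$.

*Proof of the claim.* Fix $h>m$. Color a member of $\prod_{m\le n<h}Z_n$ by $1$ if it extends to a member of $F$, and by $0$ otherwise. Call this coloring $c_h$.

Proceed downwards through $n=h-1,\dots,m$. Given a coloring $c_{n+1}$ of $\prod_{m\le i\le n}Z_i$, thin $A_n$ once for each $\sigma\in\prod_{m\le i<n}Z_i$, using the coloring $z\mapsto c_{n+1}(\sigma^\frown z)$. This takes at most $P_n$ thinnings. We get a $(v_n,k_n)$-large $A_n^h\subseteq A_n$ such that $c_{n+1}(\sigma^\frown z)$ does not depend on $z\in\pi(A_n^h)$. Let $c_n(\sigma)$ be this value. At the end, the original coloring is constant on $\prod_{m\le n<h}\pi(A_n^h)$.

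If the constant is $0$ for some $h$, take $A'_n=A_n^h$ for $n<h$ and $A'_n=A_n$ for $n\ge h$. The product is then disjoint from $F$.

Otherwise the constant is always $1$. Each $A_n$ has finitely many subsets. By König's lemma there are sets $A'_n$ such that, for every $l$, some $h>l$ satisfies $A_n^h=A'_n$ for all $m\le n<l$. Every initial segment of a point of $\prod_{n\ge m}\pi(A_n')$ then extends to a member of $F$. Since $F$ is closed, it contains this product. This proves the claim.

Start with the sets $E_n$. At stage $i<\omega$, put $m=m_0+i$ and apply the claim successively to the $P_m$ closed sets
$$\{z:\sigma^\frown z\in F_i\},\qquad\sigma\in\prod_{n<m}Z_n.$$
Level $n\ge m_0$ takes part in at most $(n+1)P_n$ applications in total. So its largeness parameter drops by at most $2(n+1)P_n^2\le B_n$. As the level was $1$-good, all the applications are legitimate.

Let $E_n^q$ be the final set at level $n$, and keep $u,v_n,d_n$. For $k\ge1$, a $(k+1)$-good level of $p$ becomes a $k$-good level of $q$, because $B_n^{k+1}-B_n\ge B_n^k$. So $q$ is a condition. On $\prod_n\pi(E_n^q)$, membership in $F_i$ depends only on the first $m_0+i$ coordinates. ∎

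The next lemma is the halving argument. It is the reason for including the numbers $d_n$ in a condition.

**Lemma 5.2.** *Let $p\in\mathbb P_I$ and let $D_j$, $j<\omega$, be dense open sets. There is $q\le p$ such that, for every $j$ and every $r\le q$, there are $m$ and $s\in\operatorname{pos}_m(r)$ with $q\wedge(s{\restriction}u^q)\in D_j$.*

*Proof.* Write $p''\le_mp'$ if $p''\le p'$ and:

- $v_n^{p''}\supseteq v_n^{p'}$ and $d_n^{p''}\ge d_n^{p'}$ for all $n$;
- for $n<m$, the set $E_n^{p''}$ is a padding of $E_n^{p'}$, and $v_n,d_n$ are unchanged.

This relation is transitive. When it holds, we identify $\operatorname{pos}_m(p'')$ with $\operatorname{pos}_m(p')$ by restriction.

We construct $p_0=p$, integers $m_0<m_1<\cdots$, and conditions $p_{k+1}\le_{m_k}p_k$ such that every level $n\ge m_k$ of $p_{k+1}$ is $k$-good.

**Stage $k$.** Using (4.1), choose $m=m_k$ above the previous $m_i$ so that all levels $n\ge m$ of $p_k$ are $(k+1)$-good and
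$$2^L\le B_m,\qquad\text{where }L=(k+1)\,|\operatorname{pos}_m(p_k)|.$$
List the pairs $(s,j)$ with $s\in\operatorname{pos}_m(p_k)$ and $j\le k$ as $(s_\ell,j_\ell)$, $\ell<L$. We build
$$p_k=q_0\ge_mq_1\ge_m\dots\ge_mq_L=p_{k+1}$$
so that, for all $n\ge m$,
$$E_n^{q_\ell}\text{ is }\big(v_n^{q_\ell},\,d_n^{q_\ell}+2^{L-\ell}B_n^k\big)\text{-large},\qquad\exp^k(|E_n^{q_\ell}|)\le B_{n+1}.\tag{$*_\ell$}$$
Any $(k+1)$-good level $n\ge m$ satisfies these two requirements for every $\ell$. In particular $(*_0)$ holds. Also, $(*_L)$ is the required $k$-goodness.

Suppose $q_\ell$ is given, with components $u,E_n,v_n,d_n$. Put $b_n=2^{L-\ell-1}B_n^k$. Note that $b_n\le B_n^{k+1}$ for $n\ge m$.

*Case 1: there is $r\le q_\ell\wedge s_\ell$ in $D_{j_\ell}$ such that $E_n^r$ is $(v_n,d_n+b_n)$-large for every $n\ge m$.*

Choose $m'\ge m$ such that for all $n\ge m'$, level $n$ of $r$ is $(k+1)$-good, $v_n^r\supseteq v_n$ and $d_n^r\ge d_n$. Define $q_{\ell+1}$, with support $u^r$, as follows.

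- For $n<m$, choose $e_n\in E_n^r$ and pad $E_n$ by $e_n{\restriction}(u^r\setminus u)$. Keep $v_n,d_n$. The padded version of $s_\ell(n)$ is then $e_n$.
- For $m\le n<m'$, use Lemma 3.1(a) to choose a $(v_n,d_n+b_n)$-large $E_n'\subseteq E_n^r$ on which restriction to $v_n$ is injective. Restriction to $u$ then injects $E'_n$ into $E_n$, so $|E'_n|\le|E_n|$. Use the level $(E'_n,v_n,d_n)$.
- For $n\ge m'$, use level $n$ of $r$.

This is a condition, since almost all its levels are those of $r$. It satisfies $q_{\ell+1}\le_mq_\ell$ and $(*_{\ell+1})$. Moreover $q_{\ell+1}\wedge s_\ell\le r$, because the order compares $v_n$ and $d_n$ only for almost all $n$. Thus
$$q_{\ell+1}\wedge s_\ell\in D_{j_\ell}.$$

*Case 2: there is no such $r$.*

Obtain $q_{\ell+1}$ from $q_\ell$ by replacing $d_n$ by $d_n+b_n$ for all $n\ge m$. For $i\ge k+1$, an $(i+1)$-good level remains $i$-good, so this is a condition. Both $q_{\ell+1}\le_mq_\ell$ and $(*_{\ell+1})$ hold.

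**The limit.** Once $m_k>n$, level $n$ changes only by padding. Taking the union of these paddings defines level $n$ of a limit $q$ with support $\bigcup_ku^{p_k}$. For $m_k\le n<m_{k+1}$, this level is a padding of level $n$ of $p_{k+1}$, so it is $k$-good. Thus $q$ is a condition, and $q\le_{m_k}q_\ell$ for every $q_\ell$ constructed at stage $k$.

Let $r\le q$ and $j<\omega$. It suffices to prove the conclusion for some extension of $r$, so assume $r\in D_j$. Choose $k\ge j$ so large that, for all $n\ge m_k$,
$$v_n^r\supseteq v_n^q,\qquad d_n^r\ge d_n^q,\qquad E_n^r\text{ is }(v_n^r,d_n^r)\text{-large}.$$
Take any $s\in\operatorname{pos}_{m_k}(r)$. Let $\ell$ be the step of stage $k$ that treats the pair $(s{\restriction}u^{p_k},j)$.

Suppose Case 2 occurred at that step. Then for all $n\ge m_k$ we have $v_n^r\supseteq v_n^{q_\ell}$ and
$$d_n^r\ge d_n^q\ge d_n^{q_{\ell+1}}=d_n^{q_\ell}+b_n .$$
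Since $r\wedge s\le q_\ell\wedge s_\ell$ and $r\wedge s\in D_j$, the condition $r\wedge s$ witnesses Case 1, a contradiction.

So Case 1 occurred, and $q\wedge(s{\restriction}u^q)\le q_{\ell+1}\wedge s_\ell\in D_j$. ∎

**Proposition 5.3.** *Given $p\in\mathbb P_I$ and dense open sets $D_j$, $j<\omega$, there is $r\le p$ such that for every $j$ there is $m$ with $r\wedge s\in D_j$ for all $s\in\operatorname{pos}_m(r)$.*

*Proof.* Take $q$ from Lemma 5.2. Let $U_j$ be the open set of those $x\in[q]$ that have an initial segment $s$ with $q\wedge s\in D_j$. Apply Lemma 5.1(I) to the complements of the $U_j$. We get $r\le q$ with the same support such that each $U_j\cap[r]$ is clopen in $[r]$.

The conclusion of Lemma 5.2, applied to the conditions $r\wedge s$, shows that $U_j$ meets every basic open set $[r\wedge s]$. So $U_j\cap[r]$ is both dense and closed in $[r]$, and hence $[r]\subseteq U_j$. Compactness of $[r]$ and openness of $D_j$ give the required $m$. ∎

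**Corollary 5.4.**

(a) *$\mathbb P_I$ preserves $\omega_1$ and is $\omega^\omega$-bounding.*

(b) *If $p\Vdash\dot x\in2^\omega$, there are $r\le p$ and a continuous $f:[r]\to2^\omega$ with $r\Vdash\dot x=f(g^r)$.*

(c) *If $f:[p]\to\mathcal P(\omega)$ is continuous and $p$ forces that $f(g^p)$ is infinite, there is $r\le p$ such that $f(x{\restriction}u^p)$ is infinite for every $x\in[r]$.*

*Proof.* Given a name for an $\omega$-sequence of ordinals, apply Proposition 5.3 to the sets of conditions deciding its $j$-th term. The resulting $r$ leaves only finitely many possibilities for each term, and the value is determined by an initial segment of $g^r$. This proves (a) and (b).

For (c), use (a) to find $r\le p$ and $h\in\omega^\omega$ such that $r$ forces $f(g^p)$ to meet every interval $[n,h(n))$. Suppose $f(x{\restriction}u^p)$ missed such an interval for some $x\in[r]$. By continuity, for a long enough initial segment $s$ of $x$, the condition $r\wedge s$ would force $f(g^p)$ to miss it. This is impossible. ∎

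The representation in (b) passes to extensions of $r$, by composing $f$ with restriction.

## 6. Cardinals in the extension

From now on, assume CH in the ground model $V$. Let $\mathbb P=\mathbb P_{\omega_2}$ and let $G$ be $\mathbb P$-generic over $V$.

An order isomorphism between supports transfers conditions and their extensions with the same support. By CH, there are only $\aleph_1$ conditions whose support is a countable ordinal.

**Lemma 6.1.** *If $\zeta<\omega_2$ is above all members of $u^p$, there is $q\le p$ with $\zeta\in v_n^q$ for all $n$.*

*Proof.* Let $H_n$ be any successor set of $E_n^p$ at a coordinate in $v_n^p$. Put
$$E_n^q=\{e\cup\{(\zeta,a)\}:e\in E_n^p,\ a\in H_n\},\qquad v_n^q=v_n^p\cup\{\zeta\},\qquad d_n^q=d_n^p.$$
If $E_n^p$ is $(v_n^p,k)$-large, then $E_n^q$ is $(v_n^q,k)$-large. Also $|E_n^q|\le|E_n^p|^2$. So $q$ is a condition extending $p$. ∎

**Lemma 6.2.** *$\mathbb P$ is $\aleph_2$-cc, preserves cardinals, and forces $\mathfrak c=\aleph_2$.*

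*Proof.* Let $p_\alpha$, $\alpha<\omega_2$, be conditions. If $\operatorname{cf}\alpha=\omega_1$, then $u^{p_\alpha}\cap\alpha$ is bounded in $\alpha$. By Fodor's lemma and CH, there is a stationary set $S$ such that $u^{p_\alpha}\cap\alpha$ is a fixed set $w$ for $\alpha\in S$, and all $p_\alpha$ with $\alpha\in S$ are isomorphic through the order isomorphisms of their supports.

Choose $\alpha<\beta$ in $S$ with $u^{p_\alpha}\subseteq\beta$, and write $p=p_\alpha$, $q=p_\beta$. The blocks $w$, $u^p\setminus w$, $u^q\setminus w$ occur in this order. The isomorphism fixes $w$, so $E_n^p{\restriction}w=E_n^q{\restriction}w$ and $v_n^p\cap w=v_n^q\cap w$. Put
$$E_n=\{e\cup e':e\in E_n^p,\ e'\in E_n^q,\ e{\restriction}w=e'{\restriction}w\},$$
with $v_n=v_n^p\cup v_n^q$ and $d_n=d_n^p=d_n^q$. The successor sets of $E_n$ at coordinates in $u^p$ are those of $E_n^p$. At coordinates in $u^q\setminus w$ they are those of $E_n^q$. Since $|E_n|\le|E_n^p|^2$, this defines a common extension of $p$ and $q$. So $\mathbb P$ is $\aleph_2$-cc, and by Corollary 5.4(a) it preserves all cardinals.

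We have $|\mathbb P|=\aleph_2^{\aleph_0}=\aleph_2$, so Corollary 5.4(b) gives $\mathfrak c\le\aleph_2$ in $V[G]$.

For the reverse inequality, let $x_\xi=(g_n(\xi))_n\in N^\omega$. Suppose $\zeta\in v_n^p$ for all $n$, and let $\xi<\zeta$. Given $q\le p$ with $\xi\in u^q$, choose a $0$-good level $n$ with $\zeta\in v_n^q$. Two members of $E_n^q$ agree below $\zeta$ and differ at $\zeta$. One of them, say $e$, has $e(\xi)\ne e(\zeta)$. Replacing $E_n^q$ by $\{e\}$ forces $x_\xi\ne x_\zeta$. Hence $p$ forces that $x_\zeta$ differs from all earlier $x_\xi$. By Lemma 6.1 and genericity, this happens for unboundedly many $\zeta<\omega_2$. ∎

The next lemma also follows from [9], since $\mathfrak d=\aleph_1$ in $V[G]$. We give a direct proof.

**Lemma 6.3.** *$\mathbb P$ forces $\mathfrak a=\aleph_1$.*

*Proof.* In $V$, list as $(p_\gamma,f_\gamma)$, $\omega\le\gamma<\omega_1$, all pairs in which $p_\gamma$ is a condition whose support is a countable ordinal and $f_\gamma:[p_\gamma]\to[\omega]^\omega$ is continuous. Starting with a partition $\{A_n:n<\omega\}$ of $\omega$ into infinite sets, we construct an AD family $\{A_\gamma:\gamma<\omega_1\}$ such that, for each $\gamma\ge\omega$:

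(†) There are $\beta\le\gamma$ and $q\le p_\gamma$ with the same support such that $f_\gamma(x)\cap A_\beta$ is infinite for all $x\in[q]$.

At step $\gamma$, let $\delta=u^{p_\gamma}$ and consider the forcing $\mathbb P_\delta$. In it, every extension of $p_\gamma$ has support $\delta$. Let $\dot X$ name $f_\gamma(g^{p_\gamma})$. By absoluteness, $p_\gamma$ forces that $\dot X$ is infinite.

Suppose that, for some $\beta<\gamma$, an extension of $p_\gamma$ forces $\dot X\cap A_\beta$ to be infinite. Then (†) follows from Corollary 5.4(c). Let $A_\gamma$ be any infinite set almost disjoint from the countably many earlier sets.

Otherwise, list the earlier sets as $A'_n$, $n<\omega$. By Corollary 5.4(a), there are $q\le p_\gamma$ and $h\in\omega^\omega$ such that $q$ forces $\dot X\cap A_n'\subseteq h(n)$ for all $n$. Put
$$A_\gamma=\omega\setminus\bigcup_n\big(A'_n\setminus h(n)\big).$$
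This set is almost disjoint from each $A'_n$, and $q\Vdash\dot X\subseteq A_\gamma$. So $A_\gamma$ is infinite, and Corollary 5.4(c) again gives (†).

Now suppose a condition of $\mathbb P$ forces that $\dot X\subseteq\omega$ is infinite. By Corollary 5.4(b) and (c), it has an extension $p$ forcing $\dot X=f(g^p)$ for some continuous $f:[p]\to[\omega]^\omega$. The transitive collapse of $u^p$ takes $(p,f)$ to some $(p_\gamma,f_\gamma)$. Pull back the condition in (†) to an extension of $p$. By absoluteness, this extension forces that $\dot X\cap A_\beta$ is infinite. So our family is MAD in $V[G]$. ∎

## 7. The covering principle in the extension

The following lemma inserts a new coordinate into the middle of a condition.

**Lemma 7.1.** *Let $p\in\mathbb P$ and $\eta\in\omega_2\setminus u^p$. Suppose every $v_n^p$ has a member above $\eta$. Let $M_n=|E_n^p|$, and let $\rho_n:\omega\to E_n^p$ map $\{0,\dots,M_n-1\}$ bijectively onto $E_n^p$. Then there is $q\le p$ with support $u^p\cup\{\eta\}$ such that, for all $n$ and all $e\in E_n^q$,*
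$$\eta\in v_n^q,\qquad e(\eta)\subseteq\{0,\dots,M_n\},\qquad e{\restriction}u^p\in\rho_n[e(\eta)].$$

*Proof.* Put $v_n^q=v_n^p\cup\{\eta\}$ and $d_n^q=d_n^p$. At the finitely many levels where $E_n^p$ is not $(v_n^p,1)$-large, pad $E_n^p$ with the value $\{0,\dots,M_n\}$ at $\eta$.

Consider any other level $n$, and write $E,v,\rho,M$ for $E_n^p,v_n^p,\rho_n,M_n$. Let $k$ be greatest such that $E$ is $(v,k+1)$-large. Put $v^+=\{\xi\in v:\xi>\eta\}$, which is nonempty. For $x\in E{\restriction}\eta$, the fiber
$$E^x=\{e\in E:e{\restriction}\eta=x\}$$
is $(v^+,k+1)$-large. Define
$$H_x=\big\{a\subseteq\{0,\dots,M-1\}:\rho[a]\text{ is a }(v^+,k)\text{-large subset of }E^x\big\}.$$
Since $v^+\ne\emptyset$, we have $H_x\subseteq N$.

Any $c:\omega\to t_k$ induces a coloring of $E^x$ through the bijection $\rho{\restriction}M$. By Lemma 3.1(b), that coloring is constant on a $(v^+,k)$-large subset. So $c$ is constant on a member of $H_x$. This shows that
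$$\chi(H_x)>t_k.$$

Now put
$$E_n^q=\big\{\rho(j)\cup\{(\eta,a)\}:x\in E{\restriction}\eta,\ a\in H_x,\ j\in a\big\}.$$
We check that this set is $(v\cup\{\eta\},k)$-large.

- Below $\eta$, its successor sets are those of $E$, because $E_n^q{\restriction}\eta=E{\restriction}\eta$.
- At $\eta$, its successor sets are the families $H_x$.
- At $\xi\in v^+$, the successor set of $\rho(j)\cup\{(\eta,a)\}$ equals the successor set of $\rho(j)$ in $\rho[a]$, and $\rho[a]$ is $(v^+,k)$-large.

Finally, $|E_n^q|\le M2^M\le\exp^2(M)$. The largeness parameter has dropped by at most one, so each $(i+2)$-good level of $p$ gives an $i$-good level of $q$. Thus $q$ is a condition. The remaining assertions hold by construction. ∎

In $V[G]$, define the compact sets
$$Q_\eta=\prod_ng_n(\eta)\subseteq\omega^\omega\qquad(\eta<\omega_2).$$
Call $\eta$ **suitable** if there is $q\in G$ such that $\eta\in v_n^q$ for all $n$ and the sequence
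$$y_n=\Big|\bigcup\{e(\eta):e\in E_n^q\}\Big|$$
is moderate. Let $\Phi$ be the set of continuous maps $\omega^\omega\to2^\omega$ coded in $V$. By CH in $V$, we have $|\Phi|=\aleph_1$.

**Lemma 7.2.** *For every $\alpha<\omega_2$ and every $x\in2^\omega\cap V[G]$, there are a suitable $\eta\in[\alpha,\alpha+\omega_1)$ and $\varphi\in\Phi$ with $x\in\varphi[Q_\eta]$.*

*Proof.* We argue by density. Let $\dot x$ be a name for $x$. By Corollary 5.4(b) and Lemma 6.1, any condition has an extension $p$ such that:

- $p\Vdash\dot x=f(g^p)$ for a continuous $f:[p]\to2^\omega$;
- some $\zeta\ge\alpha+\omega_1$ belongs to every $v_n^p$.

Since $u^p$ is countable, we can choose $\eta\in[\alpha,\alpha+\omega_1)\setminus u^p$. Take $\rho_n$ and $q$ as in Lemma 7.1, and define $\varphi\in\Phi$ by
$$\varphi(y)=f\big((\rho_n(y(n)))_n\big).$$
The sequence $(|E_n^p|+1)$ is moderate, so $q$ forces that $\eta$ is suitable. It also forces that for every $n$ there is $y(n)\in g_n(\eta)$ with $\rho_n(y(n))=g_n{\restriction}u^p$. Such a $y$ belongs to $Q_\eta$ and satisfies $\varphi(y)=f(g^p)$. So $q\Vdash\dot x\in\varphi[Q_\eta]$. ∎

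Fix an enumeration $O_i$, $i<\omega$, of the basic clopen subsets of $2^\omega$. For $z\in2^\omega$ let
$$C_z=2^\omega\setminus\bigcup\{O_i:z(i)=1\}.$$
Every closed set has this form, and $\{(z,x):x\in C_z\}$ is closed.

Say that a closed set $C$ of $V[G]$ is **read below $\alpha$** if $C=C_{f(g^p)}$ for some $p\in G$ with $u^p\subseteq\alpha$ and some continuous $f:[p]\to2^\omega$ in $V$. By Corollary 5.4(b), every closed set is read below some $\alpha<\omega_2$.

**Lemma 7.3.** *If $\eta$ is suitable, $C$ is read below $\eta$, and $\varphi\in\Phi$, then $\varphi[Q_\eta]\setminus C$ is compact.*

*Proof.* Let $p\in G$ and $f$ witness that $C$ is read below $\eta$. Let $q_0\in G$ witness suitability, with associated moderate sequence $(y_n)$.

Work in $V$, and let $q$ be any common extension of $p$ and $q_0$. Then $\eta\in v_n^q$ for almost all $n$, and $|\pi_\eta(E_n^q)|\le|E_n^q|\,y_n$. So $q$ satisfies the hypotheses of Lemma 5.1(II). Since $u^p\subseteq\eta$, we can define the closed set
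$$F=\Big\{(e_n,j_n)_n\in\prod_n\pi_\eta(E_n^q):\ \varphi\big((j_n)_n\big)\in C_{f((e_n\restriction u^p)_n)}\Big\}.$$
By Lemma 5.1, there are $r\le q$ with the same support and $m<\omega$ such that, on $\prod_n\pi_\eta(E_n^r)$, membership in $F$ depends only on the first $m$ coordinates. This statement is $\mathbf\Pi^1_1$, so it remains true in $V[G]$.

By density, some such $r$ belongs to $G$. For every $y\in Q_\eta$, the sequence
$$\big(g_n{\restriction}(u^r\cap\eta),\ y(n)\big)_n$$
belongs to $\prod_n\pi_\eta(E_n^r)$. It belongs to $F$ exactly when $\varphi(y)\in C$. So for $y\in Q_\eta$, whether $\varphi(y)\in C$ depends only on $y(0),\dots,y(m-1)$.

Therefore $Q_\eta\setminus\varphi^{-1}[C]$ is compact. Its image under $\varphi$ is $\varphi[Q_\eta]\setminus C$. ∎

*Proof of Theorem A.* By Corollary 5.4 and Lemmas 6.2 and 6.3, $\mathbb P$ is $\omega^\omega$-bounding, preserves cardinals, and forces $\mathfrak a=\aleph_1$ and $\mathfrak c=\aleph_2$.

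In $V[G]$, let $\mathcal C$ be a family of at most $\aleph_1$ closed subsets of $2^\omega$. Since $\omega_2$ is regular, all members of $\mathcal C$ are read below a single $\alpha<\omega_2$. Consider
$$\mathcal K=\{\varphi[Q_\eta]:\varphi\in\Phi,\ \eta\in[\alpha,\alpha+\omega_1)\text{ suitable}\}.$$
This is a family of at most $\aleph_1$ compact sets. It covers $2^\omega$ by Lemma 7.2. By Lemma 7.3, $K\setminus C$ is compact for all $K\in\mathcal K$ and $C\in\mathcal C$. Thus (K) holds in $V[G]$, and Theorem B gives $\mathfrak a^+(\aleph_1)=\aleph_1$. ∎

*Proof of Corollary C.* The first assertion follows from Theorem B and Proposition 2.1. So in the model of Theorem A, the unions of $\aleph_1$ closed sets are exactly the $\omega_1$-Borel sets. Taking complements, the same is true of the intersections of $\aleph_1$ open sets. Hence the hierarchy has length 2. ∎

The proof uses that every proper initial segment of $\omega_2$ has size at most $\aleph_1$, and it does not give a larger continuum. I do not know whether $\mathfrak a^+(\aleph_1)=\aleph_1$ is consistent with $\mathfrak c\ge\aleph_3$.
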